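\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\bbY}{{\mathbb Y}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vpi}{\varpi}
\newcommand{\sub}{\subset}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

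\begin{center}\Large
{\bf Irreducibility of Newton strata in universal deformations of
$p$-divisible groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} Let $X$ be a $p$-divisible group over an
algebraically closed field of characteristic $p$. By the work of
Oort, the closed Newton strata in the universal deformation space of
$X$ are irreducible if the $a$-number of $X$ is one. Suppose that $X$
is isogenous to a power of a one-dimensional formal group, for
instance that $X$ is supersingular. We show that all closed Newton
strata other than the basic one are irreducible, whatever the
$a$-number. This implies the irreducibility of a range of strata for
arbitrary $X$. The proof uses an analogue of Drinfeld level
structures on the strata adjacent to the basic one.}

\tableofcontents

\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p>0$, and
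let $X$ be a $p$-divisible group over $k$ of dimension $n$ and height
$H$. Its universal deformation in characteristic $p$ is a
$p$-divisible group $\cX$ over a power series ring $R_X$ in $n(H-n)$
variables over $k$. We put $a(X)=\dim_k\Hom(\alpha_p,X)$.

Newton polygons are convex and run from $(0,0)$ to $(H,n)$, and
\'etale groups have slope $0$. We write $\beta\preceq\nu$ if no point
of $\beta$ lies strictly below $\nu$. The straight polygon is called
basic. For $\nu\succeq\NP(X)$ we consider the closed Newton stratum
$$\cN_\nu(X)=\{z\in\Spec(R_X)\mid \NP(\cX_z)\preceq\nu\}\,.$$
The following facts are due to de Jong and Oort, cf. \cite{dJO},
\cite{O1}, \cite{O2}. For the form given here see \cite{L1}, Thm.
2.1, Prop. 2.2, and the proof of the latter in sec. 5 there.

\begin{thm}\label{oort}
i) $\cN_\nu(X)$ is equidimensional. Its codimension is the number of
lattice points strictly below $\nu$ and on or above the ordinary
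polygon. At its generic points the polygon is $\nu$ and the
$a$-number is at most one.

ii) $\cN_\nu(X)$ is regular at every point with $a$-number at most
one.

iii) For $z\in\Spec(R_X)$ with geometric fibre $X'=\cX_{\bar z}$
there is a faithfully flat local homomorphism $(R_X)_z\to R_{X'}$
along which $\cX$ pulls back to the universal deformation of $X'$.
\end{thm}

If $X$ is a one-dimensional formal group, the strata are spectra of
power series rings. Strauch \cite{St} used Drinfeld level structures
to show that the Galois group of the function field of such a stratum
surjects onto the automorphism group of the Tate module. Tian
\cite{T} proved this for the ordinary locus when $X$ is connected and
$a(X)=1$. Lau \cite{L1} proved it for every connected $X$, at each
generic point of each $p$-rank stratum. These are irreducibility
theorems for coverings of one component of a stratum. When
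$a(X)\ge2$ they leave open the prior question of whether the stratum
itself is irreducible.

Globally this question has been answered. Chai and Oort \cite{CO}
proved Oort's conjecture that the non-supersingular Newton strata of
the Siegel moduli space are irreducible. For Igusa varieties over
Shimura varieties of Hodge type see \cite{KS} and \cite{vHX}. These
results say nothing about the number of formal branches at a given
point, and we know of no general local result beyond Theorem
\ref{oort} ii). The difficulty is that the strata can have several
branches already in codimension one. For example, let $X$ be
superspecial of height $6$ and let $\nu$ have slopes
$0,\frac12,\frac12,\frac12,\frac12,1$. At a point $z$ with polygon
$\nu$ and $a$-number two, $\cN_\nu(\cX_{\bar z})$ has $p^2+1$
components, cf. Proposition \ref{branches}. We will see that
$\cN_\nu(X)$ is nevertheless irreducible.

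\section{Statement of the result}

\begin{thm}\label{result}
Let $X$ be isogenous to $\bbX^n$, where $\bbX$ is a one-dimensional
formal group of height $r\ge2$. Then $\cN_\nu(X)$ is irreducible for
every non-basic Newton polygon $\nu$.
\end{thm}

The case $r=2$ is that of all supersingular $p$-divisible groups. The
basic polygon has to be excluded: for $\bbX^2$ with $r=2$ the basic
stratum has $p^2+1$ components.

By the Serre--Tate theorem, the result applies to the good reduction,
at a split prime, of a unitary Shimura variety of signature
$(n,(r-1)n)$ attached to an imaginary quadratic field. It says that
every non-basic closed Newton stratum is analytically irreducible at
every point of the basic locus. For arbitrary $p$-divisible groups we
deduce the following.

\begin{thm}\label{general}
Let $X$ be any $p$-divisible group over $k$, and let
$\NP(X)\preceq\beta\preceq\nu$ with $\beta\ne\nu$. Suppose that, apart
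from $0$ and $1$, the polygon $\beta$ has only one slope, and that this
slope is $\frac1r$ or $1-\frac1r$ for some integer $r\ge2$. Then
$\cN_\nu(X)$ is irreducible.
\end{thm}

For instance, let $X$ be isoclinic with $H\ge2n$, and let $e$ be the
remainder of $H$ modulo $n$. Then all strata whose polygon has at
least $e$ slopes equal to zero are irreducible, except possibly the
smallest of them. We do not know whether Theorem \ref{result} holds
for all isoclinic $X$, nor whether it holds for principally polarized
deformations.

The proof has three steps. We first reduce to the case where $X$ is a
generic point of a divisor in the basic locus. There the branches of
the basic locus form a Grassmannian over $\bbF_{p^r}$, so by symmetry
they lie either all on one component of $\cN_\nu(X)$ or all on
different ones. Level structures then exclude the second possibility.

\section{Reduction to codimension one}

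An equidimensional noetherian scheme is called connected in
codimension one if any two of its irreducible components are joined by
a chain of components in which consecutive members meet in
codimension one. We use two general theorems.

\begin{itemize}
\item[(P)] For a $p$-divisible group over a noetherian affine
$\bbF_p$-scheme, the reduced locus where a given lattice point is a
break point of the Newton polygon is affine. This is the main theorem
of \cite{LV}, which refines the purity theorem of \cite{dJO}.

\item[(C)] Let $Y$ be the spectrum of a complete noetherian local
ring, equidimensional and connected in codimension one. Let
$Y'\sub Y$ be closed, of pure codimension one, with affine
complement. Then $Y'$ is connected in codimension one. This is the
case of cohomological dimension one of Grothendieck's connectedness
theorem, in the form of \cite{V}, Thm. 1.6.
\end{itemize}

\begin{prop}\label{reduction}
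Let $X$ be arbitrary and $\NP(X)\preceq\beta\preceq\nu$.

i) $\cN_\beta(X)$ is connected in codimension one.

ii) Every component of $\cN_\nu(X)$ contains a component of
$\cN_\beta(X)$, and every component of $\cN_\beta(X)$ lies in exactly
one component of $\cN_\nu(X)$. In particular, if $\cN_\beta(X)$ is
irreducible, so is $\cN_\nu(X)$.

iii) Suppose that $\cN_\nu(\cX_{\bar z})$ is irreducible for every
point $z$ of codimension one in $\cN_\beta(X)$ which has polygon
$\beta$ and $a$-number at least two. Then $\cN_\nu(X)$ is
irreducible.
\end{prop}

{\it Proof.} i) Let $\gamma\succeq\beta$, $\gamma\ne\beta$. Some break
point $P$ of $\gamma$ lies strictly below $\beta$. Let $\gamma'$ be the
lower convex hull of the lattice points on or above $\gamma$ other
than $P$. Then $\beta\preceq\gamma'$, and $\cN_{\gamma'}(X)$ has pure
codimension one in $\cN_\gamma(X)$. Its complement is the locus in
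$\cN_\gamma(X)$ where $P$ is a break point, which is affine by (P).
We start from the ordinary polygon, whose closed stratum is
$\Spec(R_X)$, and apply (C) repeatedly.

\medskip

ii) The first assertion is \cite{L1}, Cor. 2.3, applied to the closed
point. The second follows from Theorem \ref{oort} i) and ii).

\medskip

iii) By i) and ii) it suffices to show that a point $z$ of
codimension one in $\cN_\beta(X)$ lies on only one component of
$\cN_\nu(X)$. This is clear if its $a$-number is at most one. That is
the case if its polygon is not $\beta$, because $z$ is then a generic
point of a smaller stratum. For the remaining $z$, Theorem \ref{oort}
iii) shows that $\cN_\nu(X)\cap\Spec((R_X)_z)$ is the image of the
irreducible set $\cN_\nu(\cX_{\bar z})$. \hfill $\Box$

\section{Branches of the basic stratum}

In this section and the next, $\bbX$ is a one-dimensional formal
group of height $r\ge2$ over $\bbF=\bar{\bbF}_p$, we have $n\ge2$,
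and $\beta$ is the polygon of $\bbX^n$. Put
$$s=r-1\,,\qquad q=p^r\,,\qquad \delta=s\binom n2\,.$$
Let $\cO_D=\End(\bbX)$, with uniformizer $\Pi$ and division algebra
of fractions $D$.

Denote by $\cM$ the Rapoport--Zink formal scheme over $\bbF$ which
parameterizes $p$-divisible groups $X$ together with a quasi-isogeny
$\rho:X\to\bbX^n$, cf. \cite{RZ}. The group $GL_n(D)$ acts on $\cM$,
and the underlying reduced scheme $Z$ is locally of finite type over
$\bbF$. For $y\in Z(k)$ the completed local ring of $\cM_k$ at $y$ is
$R_{X_y}$. The closed subset of its spectrum defined by $Z$ is
$\cN_\beta(X_y)$, because an isoclinic group over a reduced strictly
henselian noetherian local ring is isogenous to a constant one
(\cite{OZ}, Prop. 3.3). Hence the components of $\cN_\beta(X_y)$ are
the formal branches of $Z_k$ at $y$.

Let $W=W(k)$, with Frobenius $\sigma$, and let $N$ be the rational
covariant Dieudonn\'e module of $\bbX^n_k$. The points of $Z(k)$ are
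the Dieudonn\'e lattices $M\sub N$. They satisfy $\dim M/VM=n$, and the
$a$-number is $\dim M/(FM+VM)$. Put $\tau=pV^{-r}$, so that
$F=V^s\tau$. We call a Dieudonn\'e lattice $\La$ {\it special} if
$\tau\La=\La$. Special lattices are spanned by $\tau$-invariant
vectors, are defined over $\bbF$, and correspond to the
$\cO_D$-lattices in $D^n$. The {\it hull} of $M$ is the smallest special
lattice containing it, namely $\sum_j\tau^jM$.

For special $\La$, the operator $\tau$ defines an $\bbF_q$-structure on
$\bar\La=\La/V\La$. Subspaces stable under $\tau$ are called rational.
The stabilizer $K_\La\simeq GL_n(\cO_D)$ of $\La$ acts on $\bar\La$
through its quotient $GL_n(\bbF_q)$. For a Dieudonn\'e lattice
$M\sub\La$ let $M_j\sub\bar\La$ be the image of $V^{-j}M\cap\La$. Then
$$M_j\sub M_{j+1}\,,\qquad \tau M_j\sub M_{j+s}\,.$$
The {\it type} $\la=(\la_1\le\dots\le\la_n)$ of $M$ in $\La$ is defined
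by $\dim M_j=\#\{l\mid\la_l\le j\}$. The length of $\La/M$ is
$\sum\la_l$. The lattices of type $\la$ in $\La$ form a locally closed
subset $Z(\La,\la)\sub Z$. The next lemma is a parahoric variant of the
description of the semi-module strata in \cite{dJO} and \cite{HV}.

\begin{lemma}\label{strata}
i) $Z(\La,\la)$ is geometrically unibranch, of pure dimension
$$\sum_{l<m}\min(s,\la_m-\la_l)\,.$$

ii) If $\la_{l+1}-\la_l\le s$ for all $l$, then the stabilizer in
$K_\La$ of any irreducible component of $Z(\La,\la)$ maps onto
$GL_n(\bbF_q)$.
\end{lemma}

{\it Proof.} i) We may pass to perfections and work in the Witt vector
affine Grassmannian, cf. \cite{Z}, Prop. 3.11. Choose $\tau$-invariant
vectors $e_1,\dots,e_n\in\La$ which lift a basis of $\bar\La$, and let $L$ be
the span of the $V^je_l$ with $j\ge\la_l$. Let $\cP\sub GL(N)$ be the
stabilizer of all the $V^j\La$. Put $\Phi(g)=VgV^{-1}$, so that
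$\cP^\Phi=K_\La$. Let $\cP_1$ and $\cP_2=\Phi(\cP_1)$ be the stabilizers
of $L$ and $VL$ in $\cP$. These three groups are unit groups of
$W$-orders, hence connected. We divide them by a small $\Phi$-stable
congruence subgroup to make them finite-dimensional.

Any two periodic lattice chains have a common adapted basis. Therefore the
$\cP$-orbit of a $W$-lattice is determined by the dimensions of its
graded pieces for the filtration $V^\bullet\La$. In particular
$Z(\La,\la)$ is the set of Dieudonn\'e lattices in $\cP L$. The lattice
$gL$ is a Dieudonn\'e lattice if and only if $g^{-1}\Phi(g)$ lies in
$$\cH=\{u\in\cP\mid pL\sub uVL\sub L\}\,.$$
The quotient $\cH/\cP_2$ is the set of subspaces of $L/pL$ with the
same graded dimensions as $VL/pL$. This is one orbit of the parabolic
subgroup of $GL(L/pL)$ which preserves the induced filtration, so
it is perfectly smooth and irreducible. Its dimension is that of the
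space of filtered maps $VL/pL\to L/VL$. This is the number of triples
$(l,m,j)$ with $1\le j\le s$ and $\la_l+j\le\la_m$, which is the sum in
the statement.

Since $\Phi^{-1}$ is a Frobenius map, $g\mapsto g^{-1}\Phi(g)$ is a
finite \'etale Galois covering of $\cP$ whose group is a quotient of
$K_\La$. Hence the preimage $\tilde\cH$ of $\cH$ is normal, of pure
dimension $\dim\cH$. It is a $\cP_1$-torsor over $Z(\La,\la)$, and
$\dim\cP_1=\dim\cP_2$. This proves i).

\medskip

ii) The group $K_\La$ permutes the components of $\tilde\cH$
transitively, so it suffices to consider the component through $1$.
Fix $l<n$. As $\la_{l+1}-\la_l<r$, there is an integer $j_0$ whose class
modulo $r$ does not meet the interval $(\la_l,\la_{l+1}]$. For
$\gamma\in GL_2(W)$ let $g_\gamma\in\cP$ act on the pair
$V^je_l,V^je_{l+1}$ through $\sigma^{j_0-j}(\gamma)$ for
$j_0\le j<j_0+r$, and let it fix the $V^je_m$ with $m\ne l,l+1$. Among
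the basis vectors $V^je_m$, $j_0\le j<j_0+r$, the element
$g_\gamma^{-1}\Phi(g_\gamma)$ moves only $V^{j_0}e_l$ and
$V^{j_0}e_{l+1}$. By the choice of $j_0$ it lies in $\cP_2\sub\cH$.

The $g_\gamma$ form a connected group, so they all lie in the component
of $\tilde\cH$ through $1$. Those with $\gamma\in GL_2(W(\bbF_q))$ belong
to $K_\La$ and therefore stabilize this component. As $l$ varies, their
images generate $GL_n(\bbF_q)$. \hfill $\Box$

\begin{lemma}\label{hull}
Let $\la$ be the type of $M$ in its hull $\La$. Then $\la_1=0$ and
$\la_{l+1}-\la_l\le s$ for all $l$. The $a$-number of $M$ is one if
and only if $\la$ is equal to
$$\mu:=(0,s,2s,\dots,(n-1)s)\,.$$
\end{lemma}

{\it Proof.} The subspace $M_0$ lies in no proper rational subspace of
$\bar\La$. In particular $\la_1=0$. If $\la_{l+1}-\la_l>s$, then
$M_{\la_l}=M_{\la_l+s}$ would be a proper rational subspace containing
$M_0$.

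If $a(M)=1$ or $\la=\mu$, then $M_0$ is a line. Let it be spanned by
the image $\bar x$ of $x\in M$. Then
$\bar x,\tau\bar x,\dots,\tau^{n-1}\bar x$ is a basis of $\bar\La$, so
the Dieudonn\'e module $M'$ generated by $x$ is a lattice. The vectors
$F^lx=V^{ls}\tau^lx$, $0\le l<n$, span $M'/VM'$. Every element of $M'$
is thus a sum $\sum_{j\ge0}\sum_{l<n}V^j[c_{jl}]F^lx$, and so $M'$ has
type $\mu$. Either of the two conditions forces $M=M'$, and hence
implies the other. \hfill $\Box$

\medskip

By Theorem \ref{oort} i), a generic point of $Z$ has $a$-number one. It
is therefore a generic point of $Z(\La,\mu)$, where $\La$ is its hull,
and $Z$ has pure dimension $\delta$. By the hull of a component of
$\cN_\beta(X_y)$ we mean the hull of the generic point of $Z$ below it.

\begin{prop}\label{branches}
Let $y\in Z(k)$ lie over a point $\eta$ of codimension one in $Z$, and
suppose that $a(X_y)\ge2$. Let $\La_0$ be the hull of the corresponding
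lattice $M$.

i) The stabilizer of $\eta$ in $K_{\La_0}$ maps onto $GL_n(\bbF_q)$.

ii) There is an $i\in\{1,\dots,n-1\}$ such that taking hulls is a
bijection from the set of components of $\cN_\beta(X_y)$ to the set
$\Sigma$ of special lattices $\La$ with
$$\La_0\sub\La\sub V^{-1}\La_0\,,\qquad \dim\La/\La_0=n-i\,.$$
\end{prop}

Via $\La\mapsto V\La/V\La_0$, the set $\Sigma$ is the set of rational
subspaces of dimension $n-i$ in $\bar\La_0$. The $n-1$ values of $i$
are analogous to the boundary components of a compactified Jacobian
found by Rego \cite{R}.

\medskip

{\it Proof.} i) Let $\la$ be the type of $M$ in $\La_0$. We have
$\la\ne\mu$ and $\dim Z(\La_0,\la)\ge\delta-1$. By the two lemmas,
exactly one of the differences $\la_{l+1}-\la_l$ is $s-1$ and the others
are $s$. So for some $i\in\{1,\dots,n-1\}$
$$\la_l=\mu_l\quad(l\le i)\,,\qquad \la_l=\mu_l-1\quad(l>i)\,.$$
It follows that $\dim Z(\La_0,\la)=\delta-1$. Hence $\eta$ is a generic
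point of $Z(\La_0,\la)$, and Lemma \ref{strata} ii) applies.

\medskip

ii) Let $U\sub\bar\La_0$ be rational. By i), the dimension of
$M_j\cap U$ depends only on $j$ and $\dim U$. Among the coordinate
subspaces of a given dimension for a rational basis, one is transversal
to $M_j$. Therefore
\begin{equation}\tag{$*$}
\dim(M_j\cap U)=\max(0,\dim M_j+\dim U-n)\quad
\mbox{for all rational } U\,.
\end{equation}

Let $\La$ be the hull of a branch at $y$. The lattice at the generic
point of the branch lies between $V^{\mu_n}\La$ and $\La$. This is a
closed condition, so $V^{\mu_n}\La\sub M\sub\La$. The length of $\La/M$
is $\sum\mu_l$, since it is locally constant. Hence $\La_0\sub\La$ with
colength $n-i$. By $(*)$, the space $M_j$ contains no rational line if
$j<\la_n$. So every special lattice inside $M$ is contained in
$V^{\la_n}\La_0$. As $\la_n=\mu_n-1$, we get $V\La\sub\La_0$. Thus
$\La\in\Sigma$.

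Conversely, let $\La\in\Sigma$ and $U=V\La/V\La_0$. Consider the chain
$V^j\La\supset V^j\La_0\supset V^{j+1}\La$. By $(*)$, the $j$-th graded
piece of $M$ for the filtration $V^\bullet\La$ has dimension
\begin{align*}
&\dim(M_{j-1}\cap U)+\dim(M_j/M_j\cap U)\\
&\qquad=\#\{l>i\mid\la_l\le j-1\}+\#\{l\le i\mid\la_l\le j\}
=\#\{l\mid\mu_l\le j\}\,.
\end{align*}
So $y$ lies in $Z(\La,\mu)$. This set is locally closed, unibranch and
of dimension $\delta$. Hence exactly one branch of $Z_k$ at $y$ has its
generic point over $Z(\La,\mu)$. The hull of that branch is contained
in $\La$, and equals $\La$ by comparison of lengths. Any branch with
hull $\La$ has its generic point over $Z(\La,\mu)$, so there is no
other. \hfill $\Box$

\section{Level structures}

Fix $d\in\{0,\dots,n-1\}$ and put $h=rd+1$. In this section $\nu=\nu_d$
is the polygon whose only break point is $(h,d)$. This is the only
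lattice point which is on or above $\nu$ and strictly below $\beta$.
Hence $\cN_\nu(X_y)$ has dimension $\delta+1$, and only the polygons
$\nu$ and $\beta$ occur on it.

Let $\bbY$ be an isoclinic group over $\bbF$ of height $h$ and
dimension $d$. We use the internal Hom $p$-divisible group of Chai and
Oort, cf. \cite{CS}, Lemmas 4.1.7 and 4.1.8. It is a $p$-divisible group
$\bbH$, functorial in $\bbY$ and $\bbX$, whose Tate module is the sheaf
of homomorphisms from $\bbY$ to $\bbX$. It is isoclinic of height $hr$
and slope
$$\frac1r-\frac dh=\frac1{hr}\,.$$
So {\it $\bbH$ is a one-dimensional formal group}. Choose a coordinate
with $[p](T)=T^Q$, where $Q=p^{hr}$. For an $\bbF$-algebra $A$, the
elements of $\Hom_A(\bbY,\bbX)\otimes\bbQ$ are then the sequences
$(x_m)_{m\ge0}$ of nilpotent elements of $A$ with $x_{m+1}^Q=x_m$.

By $C$ we denote an algebraically closed field over $\bbF$ which is
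complete for a non-trivial real valuation $v$, and by $\vpi$ an
element of $C$ with $0<v(\vpi)<\infty$. For $A=\cO_C/\vpi$ we lift the
$x_m$ to $\cO_C$ and form $x=\lim x_m^{Q^m}$. This identifies
$\Hom_A(\bbY,\bbX)\otimes\bbQ$ with the maximal ideal of $\cO_C$, with
the group law of $\bbH$. We have $x_m\equiv x^{1/Q^m}$ modulo $\vpi$.
Hence $x\ne0$ if and only if $x_m\notin\vpi\cO_C$ for large $m$, and
\begin{equation}\tag{$**$}
v(x)=Q^mv(x_m)\quad\mbox{whenever } x_m\notin\vpi\cO_C\,.
\end{equation}
A non-zero endomorphism of $\bbY$ or of $\bbX$ induces an isogeny of
$\bbH$, and multiplies $v(x)$ by the degree of this isogeny.

We also use that $p$-divisible groups over a perfect ring $A$ are
equivalent to Dieudonn\'e modules over $W(A)$ (Gabber, cf. \cite{L2},
Thm. D). Put $\theta=p^{-d}V^h$. Quasi-homomorphisms from $\bbY$ to a
group with Dieudonn\'e module $M$ correspond to the $\theta$-invariant
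vectors in $M[1/p]$. The next two lemmas are forms of de Jong's reverse
slope filtration \cite{dJ}.

\begin{lemma}\label{extend}
Let $A$ be either $\cO_C$ or the absolute integral closure of a complete
noetherian local domain over $\bbF$. Let $X$ be a $p$-divisible group
over $A$ whose generic fibre has polygon $\nu$. Then
$\Hom_A(\bbY,X)\otimes\bbQ$ has dimension one over the division algebra
$\End(\bbY)\otimes\bbQ$.
\end{lemma}

{\it Proof.} This is true over the fraction field $E$ of $A$. Let $M$ be
the Dieudonn\'e module of $X$, and let $e\in M_E=M\otimes W(E)$ be
$\theta$-invariant. We have to show that $e\in M[1/p]$.

The slopes of $\theta$ on $M_E[1/p]$ are non-negative. So there is a $c$ with
$p^c\theta^mM_E\sub M_E$ for all $m\ge0$. As
$W(E)\cap W(A)[1/p]=W(A)$, we get $p^c\theta^mM\sub M$. Let
$\cO\supset A$ be a valuation ring of $E$ of rank one, and fix $l$.
Modulo $p^l$, the coordinates of $e$ in a basis of $M$ lie in
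$[u]^{-1}W_l(\cO)$ for some non-zero $u\in\cO$. Then those of
$p^ce=p^c\theta^me$ lie in $[u^{1/p^{mh}}]^{-1}W_l(\cO)$ for all $m$,
hence in $W_l(\cO)$. Since $A$ is the intersection of these rings
$\cO$, we have $p^ce\in M$. \hfill $\Box$

\medskip

By a {\it $\nu$-point} we mean a point $t\in\cM(\cO_C)$, given by a
$p$-divisible group $X$ over $\cO_C$ and a quasi-isogeny $\rho$ modulo
$\vpi$, such that $X_C$ has polygon $\nu$. Choose a non-zero
$f:\bbY\to X$. For $b$ in the left $D$-vector space
$\Hom(\bbX^n,\bbX)\otimes\bbQ$ put
$$\phi_t(b)=b\circ\rho\circ f\in\bbH(\cO_C)\,,\qquad
\ell_t(b)=v(\phi_t(b))\,.$$
The homomorphism $\phi_t$ from $D^n$ to a one-dimensional formal group
is our substitute for a Drinfeld level structure. (For $d=0$, $f$ is an
element of the Tate module, and $\phi_t$ is modelled on the coordinates at
infinite level of \cite{SW}.) By Lemma \ref{extend}, another choice of
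$f$ multiplies $\ell_t$ by a positive constant. We have
$$\ell_t(b+b')\ge\min(\ell_t(b),\ell_t(b'))\,,\qquad
\ell_t(\Pi b)=p^h\ell_t(b)\,,$$
and $\ell_t$ is invariant under $\cO_D^\times$.

\begin{lemma}\label{injective}
The homomorphism $\phi_t$ is injective.
\end{lemma}

{\it Proof.} Let $B$ be the completion of $W(\cO_C)[1/p]$ for the Gauss
valuation
$$w\Bigl(\sum p^j[c_j]\Bigr)=\min_j\bigl(j+v(c_j)/v(\vpi)\bigr)\,,$$
which is multiplicative, cf. \cite{FF}, sec. 1.4. The Frobenius extends
to $B$ and satisfies $w(\sigma c)\ge w(c)$. The divided powers of
$[\vpi]$ have non-negative valuation, so $A_{\rm cris}(\cO_C/\vpi)$ maps
to $B$.

Let $M$ be the Dieudonn\'e module of $X$, and let $N_1$ be the rational
Dieudonn\'e module of $\bbX$. For $b\ne0$, evaluation of Dieudonn\'e
crystals turns $b\circ\rho$ into a surjective $B$-linear map
$$\alpha:M\otimes B\longrightarrow N_1\otimes B$$
which commutes with $F$, and so with $\theta^{-1}=p^{d-h}F^h$. We extend
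$w$ to $N_1\otimes B$ by means of a basis
$\epsilon,V\epsilon,\dots,V^{r-1}\epsilon$ with $V^r\epsilon=p\epsilon$.
As $\theta^{-1}V^j\epsilon=V^{j-1}\epsilon$, the operator $\theta^{-m}$
lowers $w$ by at most $\frac mr+1$.

Suppose that $\phi_t(b)=0$. We may assume that the vector $e$
corresponding to $f$ lies in $M$. Then $\alpha$ kills the span $M'\sub M$ of
$e,Ve,\dots,V^{h-1}e$. Choose a submodule $M''$, spanned by part of a
basis of $M$, and a non-zero $\Delta\in W(\cO_C)$, such that
$\Delta M\sub M'\oplus M''$. On $M_C[1/p]/M'_C[1/p]$ the operator $V$ is
isoclinic of slope greater than $\frac1r$. So $\theta$ is isoclinic there
of some slope
$$\kappa>\frac hr-d=\frac1r\,.$$

Let $x\in M$, and let $c$ be as in the previous proof. The
$M''$-component of $\Delta p^c\theta^mx$ is divisible by
$p^{m\kappa-O(1)}$ in $M''_C$, and therefore in $M''$. It follows that
$w(\alpha(\theta^mx))\ge m\kappa-O(1)$. Applying $\theta^{-m}$ we obtain
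$$w(\alpha(x))\ge m\Bigl(\kappa-\frac1r\Bigr)-O(1)$$
for all $m$. Hence $\alpha=0$, a contradiction. \hfill $\Box$

\medskip

For a special lattice $\La$ let $\La^*$ be the $\cO_D$-lattice of those
$b$ which map $\La$ into the Dieudonn\'e module of $\bbX$. We say that
$t$ {\it belongs to} $\La$ if $\ell_t$ is constant on
$\La^*-\Pi\La^*$. This imitates the map from Drinfeld's upper half space
to the Bruhat--Tits building. If $t$ belongs to $\La$, then by Lemma
\ref{injective} the sets $\{\ell_t\ge c\}$, $0<c<\infty$, are exactly
the lattices $\Pi^j\La^*=(V^{-j}\La)^*$. So {\it $t$ determines $\La$ up
to a power of $V$}.

\begin{prop}\label{belongs}
i) Let $t$ be a $\nu$-point whose special fibre lies over a generic point
$\xi$ of $Z$. Then $t$ belongs to the hull $\La$ of $\xi$.

ii) Let $y\in Z(k)$ and let $S$ be a component of $\cN_\nu(X_y)$. Suppose
that all components of $\cN_\beta(X_y)$ contained in $S$ have the same
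hull $\La$. Let $t$ be the $\nu$-point given by a local homomorphism
$R_{X_y}\to\cO_C$ whose kernel lies in $S-\cN_\beta(X_y)$. Then $t$
belongs to $\La$.
\end{prop}

{\it Proof.} i) The point $t$ is given by a local homomorphism
$\hat\cO_{\cM,\xi}\to\cO_C$. Let $X'$ be the geometric fibre at $\xi$.
The map $\hat\cO_{\cM,\xi}\to R_{X'}$ is faithfully flat, and its closed
fibre is $\cN_\beta(X')$. Since $a(X')=1$, the stratum $\cN_\nu(X')$ is
irreducible, and it contains $\cN_\beta(X')$ in codimension one. Hence
the closed $\nu$-stratum in $\Spec(\hat\cO_{\cM,\xi})$ is irreducible of
dimension one. Its normalization is the spectrum of a complete discrete
valuation ring, and $t$ is given by a local embedding of this ring into
$\cO_C$. Any two such points $t$ therefore agree after extending $C$ and
rescaling $v$. So $\ell_t$ depends, up to a constant factor, only on
$\xi$.

Let $g\in K_\La$ fix $\xi$. Then $b\mapsto\ell_{gt}(b)=\ell_t(bg)$ is a
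constant multiple of $\ell_t$. The two functions have the same minimum
$c$ on $\La^*$, so they are equal. Thus $\{b\in\La^*\mid\ell_t(b)>c\}$
is a proper submodule of $\La^*$ which contains $\Pi\La^*$ and is stable
under all these $g$. By Lemma \ref{strata} ii) it is $\Pi\La^*$.

\medskip

ii) Write $S=\Spec(A)$ with $A$ a domain. Let $I\sub A$ be generated
by the ideal of $Z$, so that $\rho$ is defined over $A/I$ and
$V(I)=S\cap\cN_\beta(X_y)$. Let $A^+$ be the absolute integral closure
of $A$. By Lemma \ref{extend} there is a non-zero $f:\bbY\to\cX_{A^+}$.

This $f$ remains non-zero at every prime $\frp$ of $A^+$ which does not
contain $I$. Indeed, $A^+_\frp$ is perfect and strictly henselian, and the
polygon is constant on its spectrum. Over such a ring, passage to the
closed fibre is an equivalence on groups with constant polygon up to
isogeny (\cite{CS}, Lemma 4.3.15).

For $b\ne0$, the quasi-homomorphism $b\circ\rho\circ f$ over $A^+/IA^+$
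is a sequence as above. Lift its terms to elements $x_m(b)\in A^+$.

\medskip

{\it Claim.} For all sufficiently large $m$ the following holds: $x_m(b)\notin I\cV$
for every valuation ring $\cV\supset A^+$ of the fraction field of $A^+$
with $I\cV\ne\cV$.

\medskip

These $\cV$ form a compact space for the constructible topology. The
condition $x_m(b)\notin I\cV$ is open, and it persists when $m$ is
increased. So it suffices to find an $m$ for each single $\cV$. Write
$I\cV=\vpi\cV$. Localize $\cV/\bigcap_j\vpi^j\cV$ at the radical of
$\vpi$ and complete. We obtain a ring $\cO_C$ and a $\nu$-point, at which
$f$ is non-zero. By Lemma \ref{injective} we have
$x_m(b)\notin\vpi\cO_C$ for large $m$. This proves the claim.

\medskip

Now let $b,b'\in\La^*-\Pi\La^*$, and let $m$ be large enough for both.
Put $x=x_m(b)$ and $x'=x_m(b')$. Choose a normal finite $A$-algebra
$A'\sub A^+$ containing $x$ and $x'$. We show that $x$ and $x'$ have the
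same order at every prime $\frp$ of height one in $A'$.

Suppose first that $I\not\sub\frp$. Choose $\cV$ dominating the local
ring $A'$ and having a prime $\frq$ over $\frp$. The ideals of $\cV$ are
totally ordered, so $\frq\sub I\cV$. By the claim, neither $x$ nor $x'$
lies in $\frp$.

Suppose next that $I\sub\frp$. As $\dim A'/\frp=\delta$, the prime $\frp$
lies over the generic point of a component of $\cN_\beta(X_y)$ contained
in $S$. Extend the valuation of $\frp$ to $A^+$ and complete. This gives
a $\nu$-point to which i) applies, with the lattice $\La$. By the claim
and $(**)$, the orders of $x$ and $x'$ at $\frp$ agree.

Hence $x_m(b)/x_m(b')$ is a unit of $A^+$ for all large $m$. Finally,
extend the homomorphism $A\to\cO_C$ defining $t$ to $A^+$. Then
$v(x_m(b))=v(x_m(b'))$ for all large $m$. By Lemma \ref{injective} and
$(**)$ we get $\ell_t(b)=\ell_t(b')$. \hfill $\Box$

\section{Proof of the irreducibility}

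{\bf Proof of Theorem \ref{result}.} For $n=1$ we have $a(X)=1$, so let
$n\ge2$. Let $\beta$ be the basic polygon. A non-basic $\nu$ has a break
point $(h',d)$ with $h'\ge rd+1$ and $d<n$. The point $(rd+1,d)$ then
lies on or above $\nu$, that is, $\nu_d\preceq\nu$. By Proposition
\ref{reduction} ii) we may assume that $\nu=\nu_d$.

A point of codimension one in $\cN_\beta(X)$ lies, by flatness, over a
point of codimension at most one in $Z$. If its $a$-number is at least
two, the latter codimension is exactly one. By Proposition
\ref{reduction} iii) we may therefore assume, after changing $k$, that
$X=X_y$ with $y$ and $\eta$ as in Proposition \ref{branches}.

The components of $\cN_\beta(X_y)$ are then indexed by $\Sigma$. We group
them according to the component of $\cN_\nu(X_y)$ which contains them. By
Proposition \ref{reduction} ii) this is a partition of $\Sigma$, with one
block for each component of $\cN_\nu(X_y)$.

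Let $g\in K_{\La_0}$ fix $\eta$. The points $y$ and $gy$ have the same
$p$-divisible group, so the partition attached to $gy$ is the translate
by $g$ of the one attached to $y$. On the other hand, $y$ and $gy$ are
two $\bbF$-embeddings of the finitely generated field $\bbF(\eta)$ into
$k$. They differ by an automorphism of $k$ over $\bbF$. Such an
automorphism preserves Newton polygons and fixes every special lattice,
so the two partitions are equal. By Proposition \ref{branches} i), the
partition is thus invariant under $GL_n(\bbF_q)$.

This group acts transitively on $\Sigma$. The stabilizers are maximal
parabolic subgroups, and hence maximal subgroups. So either there is only
one block, and we are done, or every block has one element.

Suppose that every block has one element. Then $\cN_\nu(X_y)$ is
reducible. By Proposition \ref{reduction} i) it has two distinct
components $S,S'$ with $\dim(S\cap S')=\delta$. Let $\La\ne\La'$ be the
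corresponding elements of $\Sigma$. The intersection $S\cap S'$ contains
no component of $\cN_\beta(X_y)$, so by its dimension it contains a point
$z\notin\cN_\beta(X_y)$. Choose a local homomorphism $R_{X_y}\to\cO_C$
with kernel $z$. By Proposition \ref{belongs} ii), the resulting
$\nu$-point belongs both to $\La$ and to $\La'$. Hence $\La'=V^j\La$ for
some $j$. Both lattices contain $\La_0$ with the same colength, so
$\La=\La'$. This is a contradiction. \hfill $\Box$

\bigskip

{\bf Proof of Theorem \ref{general}.} By Proposition \ref{reduction}
iii) we may assume that $\NP(X)=\beta$. By duality we may assume that the
slope in question is $\frac1r$. Then $X$ is the product of a
multiplicative group, an \'etale group, and a group $X'$ isogenous to a
power of $\bbX$.

The multiplicative subgroup and the \'etale quotient of $X$ lift uniquely
to every deformation. The middle subquotient defines a homomorphism
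$R_{X'}\to R_X$. It has a retraction, obtained by adding constant factors,
so it makes $R_X$ a power series ring over $R_{X'}$. The stratum
$\cN_\nu(X)$ is the preimage of $\cN_{\nu'}(X')$, where $\nu'$ arises from
$\nu$ by removing as many slopes $0$ and $1$ as occur in $\beta$. Since
$\nu\ne\beta$, the polygon $\nu'$ is not basic. By Theorem \ref{result},
$\cN_{\nu'}(X')$ is irreducible, and so is its preimage. \hfill $\Box$

\end{document}
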